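\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[Integral extremal quasimodular forms of depth 1]{An elementary determination of the integral normalized extremal quasimodular forms of depth 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaminaka--Kato and Nakaya which lists the 22 normalized extremal quasimodular forms of depth~1 with integral Fourier coefficients. In a suitable integral local parameter at infinity, lowering the weight by 6 amounts to differentiation. Hence each of these forms is a unit times a power series whose coefficients are ratios of factorials. One application of Legendre's formula, the same for all primes and all weights, then decides integrality. The proof uses neither $p$-adic hypergeometric congruences nor machine computation.
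\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For an even integer $w$, the quasimodular forms of weight $w$ and depth at most 1 on $SL_{2}(\mathbb{Z})$ are the elements of
\begin{align*}
QM_{w}^{(1)} = M_{w} \oplus E_{2} M_{w-2},
\end{align*}
and those outside $M_{w}$ are said to have depth 1. Here $M_{k}$ is the space of modular forms of weight $k$, and, with $q=e^{2\pi i\tau}$ and $\sigma_{k}(n)=\sum_{d\mid n}d^{k}$, we write
\begin{gather*}
E_{2} = 1-24\sum_{n\ge1}\sigma_{1}(n)q^{n}, \qquad E_{4} = 1+240\sum_{n\ge1}\sigma_{3}(n)q^{n}, \\
E_{6} = 1-504\sum_{n\ge1}\sigma_{5}(n)q^{n}, \qquad \Delta = \frac{E_{4}^{3}-E_{6}^{2}}{1728} = q\prod_{n\ge1}(1-q^{n})^{24}.
\end{gather*}

We shall need only the following textbook facts about these forms (see \cite{Zagier}). The derivation $D=q\frac{d}{dq}$ satisfies Ramanujan's identities
\begin{align}
D(E_{2}) = \frac{E_{2}^{2}-E_{4}}{12}, \quad D(E_{4}) = \frac{E_{2}E_{4}-E_{6}}{3}, \quad D(E_{6}) = \frac{E_{2}E_{6}-E_{4}^{2}}{2}, \label{eq:Ramanujan}
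\end{align}
and the Serre derivative $\partial_{k}=D-\frac{k}{12}E_{2}$ maps $M_{k}$ to $M_{k+2}$. The elements of $M_{k}$ with constant term zero form the subspace $\Delta M_{k-12}$. Finally, the dimension formula for $M_{k}$ gives $\dim QM_{w}^{(1)}=\lfloor w/6\rfloor+1$ for even $w\ge0$.

Let $\nu(f)$ be the order of vanishing of $f$ at $q=0$. The following notion is due to Kaneko and Koike \cite{KK06}.

\begin{definition}
A quasimodular form $f$ of weight $w$ and depth 1 is extremal if $\nu(f)=\dim QM_{w}^{(1)}-1=\lfloor w/6\rfloor$. If in addition its leading coefficient is 1, it is called normalized and is written $G_{w}^{(1)}$.
\end{definition}

There are no forms of depth 1 in weights 0 and 4. In every other even weight $w\ge2$, the form $G_{w}^{(1)}$ exists and is unique \cite{KK06,Pellarin,Grabner}; this will also come out of our argument. Denote by $\mathcal{E}_{1}$ the set of $w$ for which $G_{w}^{(1)}\in\mathbb{Z}[\![q]\!]$. Our aim is a simple proof of the following result.

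\begin{theorem}[Kaminaka--Kato \cite{KaminakaKato}, Nakaya \cite{Nakaya}] \label{thm:main}
The set $\mathcal{E}_{1}$ is equal to
\begin{align*}
\{2,6,8,10,12,14,16,18,20,22,24,28,30,32,34,38,54,58,68,80,114,118\}.
\end{align*}
\end{theorem}

Kaminaka and Kato excluded all other weights by examining the two coefficients that follow the leading one. At that time integrality was known only for the listed weights up to 16, with the nontrivial cases resting on arguments of Nebe and Grabner (see \cite[Rem.~1.2]{KaminakaKato}). Nakaya proved it for all 22 weights. He expanded $G_{w}^{(1)}$ in the parameter $1/j=\Delta/E_{4}^{3}$ and expressed the result through Atkin-like polynomials and two hypergeometric series. He then derived congruences for these series modulo primes and modulo $2^{8},3^{5},5^{2},7^{2}$ from results of Lucas, Dwork and Zudilin, and checked the resulting polynomial congruences by computer. We know of no other proof.

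We keep Nakaya's idea of changing the local parameter, but we work with
\begin{align}
z=\frac{1-E_{6}E_{4}^{-3/2}}{864}=q-312q^{2}+87084q^{3}-\cdots. \label{eq:z}
\end{align}
This parameter is classical, since $432z$ is the modulus in Ramanujan's theory of signature~6 \cite{BBG}. Nakaya himself uses it in \cite[\S 5]{Nakaya} to show that certain multiples of $G_{w}^{(1)}$ are integral. Our starting point is that $d/dz$ is, up to powers of $E_{4}$, the weight-lowering operator of Kaneko and Koike \cite[Prop.~1(i)]{KK03}. Every $G_{w}^{(1)}$ is therefore obtained from $1$, $E_{2}$ or $E_{4}$ by repeated integration. In weight 114, for example, we find
\begin{align*}
G_{114}^{(1)} &= E_{4}^{113/4}\sum_{k\ge0}\frac{(6k)!\,19!}{(3k)!\,(2k)!\,(k+19)!}\,z^{k+19} \\
&= E_{4}^{113/4}z^{19}\,(1+3z+66z^{2}+2652z^{3}+\cdots).
\end{align*}
Such coefficients can be handled by the method of Chebyshev and Landau \cite{Landau} for ratios of factorials. In this example they are integers because $19+i$ divides $\operatorname{lcm}(1,2,\dots,6i)$ for every $i\ge1$.

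Section~\ref{sec:series} derives the expansion in $z$ for all weights, and Section~\ref{sec:ratio} gives a criterion for its coefficients to be integers. Both inclusions in Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}. No result of \cite{KaminakaKato} or \cite{Nakaya} is assumed.

\section{$G_{w}^{(1)}$ as a formal power series of $z$} \label{sec:series}

All computations take place in $\mathbb{C}[\![q]\!]$. Put
\begin{align*}
u=E_{4}^{1/4}=1+60q+\cdots, \qquad v=\frac{E_{2}}{u}, \qquad y=\frac{E_{6}}{u^{6}}=1-864z, \qquad t=\frac{\Delta}{E_{4}^{3}}.
\end{align*}
The relation $E_{4}^{3}-E_{6}^{2}=1728\Delta$ becomes
\begin{align}
y^{2}=1-1728t, \qquad \text{or equivalently} \qquad t=z-432z^{2}. \label{eq:tz}
\end{align}

\begin{lemma} \label{lem:parameter}
We have $z\in q+q^{2}\mathbb{Z}[\![q]\!]$, and hence $\mathbb{Z}[\![z]\!]=\mathbb{Z}[\![q]\!]$. Moreover,
\begin{align}
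D=\frac{\Delta}{u^{10}}\,\frac{d}{dz}=u^{2}t\,\frac{d}{dz}. \label{eq:Dz}
\end{align}
\end{lemma}

\begin{proof}
The series $z$ has constant term zero, and $t\in q+q^{2}\mathbb{Z}[\![q]\!]$. The first assertion thus follows from $z=t+432z^{2}$ by induction on the coefficients. By \eqref{eq:Ramanujan},
\begin{align*}
u^{10}D(y)=E_{4}D(E_{6})-\tfrac{3}{2}E_{6}D(E_{4})=\tfrac{1}{2}(E_{6}^{2}-E_{4}^{3})=-864\Delta,
\end{align*}
so that $D(z)=\Delta/u^{10}$.
\end{proof}

From now on a prime denotes $d/dz$. For $\varepsilon\in\{1,-1\}$ and integers $n,k\ge0$, define
\begin{align}
c_{\varepsilon}(n,k)=\frac{\varepsilon}{6k+\varepsilon}\cdot\frac{(6k+1)!\;n!}{(3k)!\,(2k)!\,(n+k)!}. \label{eq:c}
\end{align}
Note that $c_{\varepsilon}(n,0)=1$. The next lemma is a form of the known hypergeometric expressions for $E_{4}$ and $E_{2}$ (compare \cite[Prop.~1]{Nakaya}).

\begin{lemma} \label{lem:initial}
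We have $u=\sum_{k\ge0}c_{1}(0,k)z^{k}$ and $v=\sum_{k\ge0}c_{-1}(0,k)z^{k}$. In particular, $u$ is a unit of $\mathbb{Z}[\![q]\!]$.
\end{lemma}

\begin{proof}
Substituting $E_{2}=uv$, $E_{4}=u^{4}$, $E_{6}=yu^{6}$ and \eqref{eq:Dz} into the first two identities of \eqref{eq:Ramanujan}, we get
\begin{align}
12tu'=v-yu, \qquad 12tv'=yv-u. \label{eq:system}
\end{align}
Since $y^{2}-1=-1728t$, these imply $v'-yu'=-144u$ and $yv'-u'=-144v$. Differentiating \eqref{eq:system} and using $y'=-864$, we therefore obtain
\begin{align*}
(tu')'=60u, \qquad (tv')'=-84v.
\end{align*}
Let $\sum a_{k}z^{k}$ stand for $u$ if $\varepsilon=1$ and for $v$ if $\varepsilon=-1$. Then $a_{0}=1$, and since $t=z-432z^{2}$, the last equations say that
\begin{align*}
(k+1)^{2}a_{k+1}=\bigl(432k(k+1)+72\varepsilon-12\bigr)a_{k}=12(6k+\varepsilon)(6k+6-\varepsilon)\,a_{k}.
\end{align*}
The numbers $c_{\varepsilon}(0,k)$ satisfy the same recursion, because
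\begin{align*}
\frac{c_{\varepsilon}(0,k+1)}{c_{\varepsilon}(0,k)}=\frac{6k+\varepsilon}{6k+6+\varepsilon}\cdot\frac{12(6k+5)(6k+7)}{(k+1)^{2}}.
\end{align*}
This proves both expansions. Finally, $c_{1}(0,k)=\frac{(6k)!}{(3k)!\,(2k)!\,k!}$ is a multinomial coefficient, so $u\in1+z\mathbb{Z}[\![z]\!]$ is a unit of $\mathbb{Z}[\![z]\!]=\mathbb{Z}[\![q]\!]$.
\end{proof}

The operator in the next lemma is the one that Kaneko and Koike applied in \cite{KK03} to solutions of the Kaneko--Zagier equation. We do not need that equation.

\begin{lemma} \label{lem:lowering}
Let $\phi\in z\mathbb{C}[\![z]\!]$. If $u^{w-1}\phi\in QM_{w}^{(1)}$, then $u^{w-7}\phi'\in QM_{w-6}^{(1)}$.
\end{lemma}

\begin{proof}
Write $f=u^{w-1}\phi=A+E_{2}B$ with $A\in M_{w}$ and $B\in M_{w-2}$. The constant terms $a$ and $b$ of $A$ and $B$ satisfy $a+b=0$. By \eqref{eq:Dz} and \eqref{eq:Ramanujan},
\begin{align*}
12\Delta\,u^{w-7}\phi'=12u^{w+3}D(u^{1-w}f)=12E_{4}\,\partial_{w-1}(f)+(w-1)E_{6}f=A_{1}+E_{2}B_{1},
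\end{align*}
where
\begin{align*}
A_{1}&=E_{4}\bigl(12\,\partial_{w}(A)-E_{4}B\bigr)+(w-1)E_{6}A\in M_{w+6}, \\
B_{1}&=E_{4}\bigl(12\,\partial_{w-2}(B)+A\bigr)+(w-1)E_{6}B\in M_{w+4}.
\end{align*}
The constant terms of $A_{1}$ and $B_{1}$ are
\begin{align*}
-wa-b+(w-1)a=0 \qquad\text{and}\qquad -(w-2)b+a+(w-1)b=0.
\end{align*}
Hence $A_{1}\in\Delta M_{w-6}$ and $B_{1}\in\Delta M_{w-8}$, and we may divide by $\Delta$.
\end{proof}

\begin{proposition} \label{prop:expansion}
Let $w\ge2$ be even, $w\ne4$, and put $n=\lfloor w/6\rfloor$. Let $\varepsilon=-1$ if $w\equiv2\pmod{6}$, and $\varepsilon=1$ otherwise. Then $G_{w}^{(1)}$ exists, is unique, and is given by
\begin{align}
G_{w}^{(1)}=u^{w-1}\sum_{k\ge0}c_{\varepsilon}(n,k)\,z^{n+k}. \label{eq:expansion}
\end{align}
Consequently, $w\in\mathcal{E}_{1}$ if and only if $c_{\varepsilon}(n,k)\in\mathbb{Z}$ for all $k\ge0$.
\end{proposition}

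\begin{proof}
Since $\dim QM_{w}^{(1)}=n+1$, this space contains a nonzero $f$ with $\nu(f)\ge n$. Take any such $f$ and write $f=u^{w-1}\phi$, so that $\phi\in z^{n}\mathbb{C}[\![z]\!]$. We may apply Lemma~\ref{lem:lowering} $n$ times, and we obtain
\begin{align*}
u^{r-1}\phi^{(n)}\in QM_{r}^{(1)}, \qquad r=w-6n.
\end{align*}
For $r=0,2,4$ this space is spanned by $1,E_{2},E_{4}$, so $\phi^{(n)}$ is a constant multiple of $u,v,u$, respectively. By Lemma~\ref{lem:initial}, it is in each case a multiple of $\sum_{k}c_{\varepsilon}(0,k)z^{k}$. Now
\begin{align*}
\frac{d^{n}}{dz^{n}}\Bigl(c_{\varepsilon}(n,k)\,z^{n+k}\Bigr)=n!\,c_{\varepsilon}(0,k)\,z^{k},
\end{align*}
and $d^{n}/dz^{n}$ is injective on $z^{n}\mathbb{C}[\![z]\!]$. Hence $f$ is a nonzero constant multiple of the right-hand side of \eqref{eq:expansion}, which is $q^{n}+O(q^{n+1})$.

It remains to see that $f$ has depth 1. For $w=2$ this holds because $M_{2}=0$. For $n\ge1$, a nonzero modular form vanishing to order $n$ is divisible by $\Delta^{n}$, and so has weight at least $12n>w$. This proves existence, uniqueness and \eqref{eq:expansion}. The last assertion follows because $u$ is a unit of $\mathbb{Z}[\![q]\!]=\mathbb{Z}[\![z]\!]$.
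\end{proof}

\begin{remark}
The sum in \eqref{eq:expansion} equals $z^{n}\,{}_{2}F_{1}(\tfrac{\varepsilon}{6},1-\tfrac{\varepsilon}{6};n+1;432z)$. The formula can thus also be reached from \cite[Prop.~2]{Nakaya}, by applying Gauss's quadratic transformation as in \cite[\S 5]{Nakaya} and then Euler's transformation.
\end{remark}

\section{An integrality criterion for $c_{\varepsilon}(n,k)$} \label{sec:ratio}

Fix $\varepsilon\in\{1,-1\}$. For $k\ge1$, put
\begin{align*}
I_{k}=\{1,2,\dots,6k+1\}\setminus\{6k+\varepsilon\}, \qquad L_{k}=\operatorname{lcm}(I_{k}).
\end{align*}
Clearly $I_{1}\subset I_{2}\subset\cdots$. Since $2(6k+\varepsilon)>6k+1$, the set $I_{k}$ contains all positive divisors of its elements. Hence a prime power divides $L_{k}$ if and only if it belongs to $I_{k}$.

\begin{proposition} \label{prop:criterion}
Let $n\ge0$, and suppose that $n+i$ divides $L_{i}$ for every $i\ge1$. Then $c_{\varepsilon}(n,k)\in\mathbb{Z}$ for every $k\ge0$.
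\end{proposition}

\begin{proof}
Let $p$ be any prime. By Legendre's formula $\operatorname{ord}_{p}(N!)=\sum_{s\ge1}\lfloor N/p^{s}\rfloor$, we have $\operatorname{ord}_{p}c_{\varepsilon}(n,k)=\sum_{s\ge1}\delta_{p^{s}}(k)$, where
\begin{align*}
\delta_{m}(k)=\left(\left\lfloor\frac{6k+1}{m}\right\rfloor-\chi_{m}(6k+\varepsilon)\right)-\left\lfloor\frac{3k}{m}\right\rfloor-\left\lfloor\frac{2k}{m}\right\rfloor-\left(\left\lfloor\frac{n+k}{m}\right\rfloor-\left\lfloor\frac{n}{m}\right\rfloor\right)
\end{align*}
and $\chi_{m}$ is the indicator function of $m\mathbb{Z}$. It suffices to show that $\delta_{m}(k)\ge0$ for every prime power $m>1$. Because $6=3+2+1$, we have $\delta_{m}(k+m)=\delta_{m}(k)$. Since also $\delta_{m}(0)=0$, we may assume that $1\le k<m$.

The first parenthesis is the number of multiples of $m$ in $I_{k}$. The three subtracted terms are accounted for by distinct such multiples, as follows.
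\begin{itemize}
\item The term $\lfloor 3k/m\rfloor$ is at most 2, and it counts those of the numbers $2m$ and $4m$ which do not exceed $6k$. These lie in $I_{k}$, because the omitted number $6k+\varepsilon$ is odd.
\item The term $\lfloor 2k/m\rfloor$ is at most 1. If it equals 1, then $3m\le6k$, and $3m\in I_{k}$ because $3\nmid 6k+\varepsilon$.
\item The last parenthesis counts the $i\in\{1,\dots,k\}$ with $m\mid n+i$, and is at most~1. If there is such an $i$, then $m\mid L_{i}$ by hypothesis, and so $m\in I_{i}\subset I_{k}$.
\end{itemize}
Therefore $\delta_{m}(k)\ge0$.
\end{proof}

\section{Proof of the main theorem} \label{sec:proof}

The first two values of $L_{k}$ are
\begin{align*}
L_{1}&=60, \quad L_{2}=27720=2^{3}\cdot3^{2}\cdot5\cdot7\cdot11 && \text{if } \varepsilon=1, \\
L_{1}&=84, \quad L_{2}=32760=2^{3}\cdot3^{2}\cdot5\cdot7\cdot13 && \text{if } \varepsilon=-1.
\end{align*}
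Since $7!/(3!\,2!)=420$ and $13!/(6!\,4!)=360360$, the definition \eqref{eq:c} gives
\begin{align}
c_{\varepsilon}(n,1)=\frac{\varepsilon L_{1}}{n+1}, \qquad c_{\varepsilon}(n,2)=\frac{\varepsilon L_{2}}{(n+1)(n+2)}. \label{eq:firsttwo}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$, $n$ and $\varepsilon$ be as in Proposition~\ref{prop:expansion}.

Suppose first that $w\in\mathcal{E}_{1}$. As in \cite[\S 4]{KaminakaKato}, two coefficients suffice: by Proposition~\ref{prop:expansion} and \eqref{eq:firsttwo},
\begin{align}
n+1\mid L_{1} \qquad\text{and}\qquad n+2\mid L_{2}. \label{eq:conditions}
\end{align}
Among the twelve divisors $n+1$ of $L_{1}$, the second condition fails exactly for $12,15,30,60$ when $\varepsilon=1$, and exactly for $21,28,42,84$ when $\varepsilon=-1$. So \eqref{eq:conditions} is equivalent to
\begin{align}
n\in
\begin{cases}
\{0,1,2,3,4,5,9,19\} & \text{if } \varepsilon=1, \\
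\{0,1,2,3,5,6,11,13\} & \text{if } \varepsilon=-1.
\end{cases} \label{eq:list}
\end{align}

Conversely, assume \eqref{eq:list}. We claim that $n+i\mid L_{i}$ for all $i\ge1$. For $i=1,2$ this is \eqref{eq:conditions}, so let $i\ge3$. If $n\le13$, then $n+i\le6i-2$, and thus $n+i\in I_{i}$. If $n=19$, then $\varepsilon=1$ and $I_{i}=\{1,\dots,6i\}$. This set contains $19+i$ for $i\ge4$, while for $i=3$ the number $22=2\cdot11$ divides $L_{3}$. This proves the claim, and Propositions~\ref{prop:criterion} and~\ref{prop:expansion} give $w\in\mathcal{E}_{1}$.

Thus $w\in\mathcal{E}_{1}$ if and only if \eqref{eq:list} holds. As the weights 0 and 4 do not occur, $\mathcal{E}_{1}$ consists of
\begin{align*}
6n&=6,12,18,24,30,54,114, \\
6n+2&=2,8,14,20,32,38,68,80, \\
6n+4&=10,16,22,28,34,58,118,
\end{align*}
which are the 22 weights of the theorem.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBG}
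B.~C. Berndt, S.~Bhargava, and F.~G. Garvan.
Ramanujan's theories of elliptic functions to alternative bases.
\emph{Trans. Amer. Math. Soc.}, 347:4163--4244, 1995.

\bibitem{Grabner}
P.~J. Grabner.
Quasimodular forms as solutions of modular differential equations.
\emph{Int. J. Number Theory}, 16, 2020. arXiv:2002.02736.

\bibitem{KaminakaKato}
T.~Kaminaka and F.~Kato.
Extremal quasimodular forms of lower depth with integral Fourier coefficients.
\emph{Kyushu J. Math.}, 75, 2021. arXiv:2101.09897.

\bibitem{KK03}
M.~Kaneko and M.~Koike.
On modular forms arising from a differential equation of hypergeometric type.
\emph{Ramanujan J.}, 7:145--164, 2003. arXiv:math/0206022.

\bibitem{KK06}
M.~Kaneko and M.~Koike.
On extremal quasimodular forms.
\emph{Kyushu J. Math.}, 60:457--470, 2006.

\bibitem{Landau}
E.~Landau.
Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre.
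\emph{Nouv. Ann. Math. (3)}, 19:344--362, 1900.

\bibitem{Nakaya}
T.~Nakaya.
Determination of normalized extremal quasimodular forms of depth 1 with integral Fourier coefficients.
arXiv:2305.18669, 2023.

\bibitem{Pellarin}
F.~Pellarin.
On extremal quasi-modular forms after Kaneko and Koike. With an appendix by G.~Nebe.
\emph{Kyushu J. Math.}, 74, 2020. arXiv:1910.11668.

\bibitem{Zagier}
D.~Zagier.
Elliptic modular forms and their applications.
In \emph{The 1-2-3 of Modular Forms}, Universitext, pages 1--103. Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
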